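\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sS}{\mathsf S}

\begin{document}
\title{Existence and stability of slanted snakes of localized Faraday waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an analytical study of the model proposed by Pradenas \emph{et al.} for Faraday waves in a Hele-Shaw cell, a parametrically forced complex Swift--Hohenberg equation coupled to a conserved mode. Slanted snaking in this model has so far been known from numerical computation. We prove that it occurs when the damping is strong, the waves are of small amplitude and the cell is long. Odd and even localized states lie on two slanted, repeatedly folding branches, and the number of nonlinearly stable states that coexist at one forcing is at least proportional to the length of the cell. We determine the slant, the stagger and relative widths of the stability intervals, and the sharp coupling strength beyond which the branches leave the hysteresis loop. The proof makes no hypothesis about fronts and uses no numerical input.
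\end{abstract}

\maketitle

Patches of a periodic pattern surrounded by a uniform state occur in convection, in optical cavities and in vibrated fluids~\cite{Knobloch2015}. In one dimension they are held in place by two pinned fronts, and their solution branches snake across a fixed parameter interval~\cite{Burke2007,Beck}. A conserved quantity changes this picture, because a growing patch depletes its surroundings. The branches then lean over, and may reach parameter values at which the extended pattern no longer exists~\cite{CM00,Firth,Dawes2008,Dawes2010,Thiele}. Pradenas \emph{et al.}~\cite{Pradenas} observed such slanted snaking in a Faraday experiment and reproduced it numerically in a model. Its explanation rests on numerical continuation and on formal amplitude equations, notably those of Dawes~\cite{Dawes2008}. Rigorous results for such equations~\cite{NWW} concern the envelope alone and cannot detect the folds caused by pinning. The rigorous theory of ordinary snaking assumes a suitable family of fronts~\cite{Beck,Makrides,Sandstede}, an assumption recently verified with computer assistance for particular Swift--Hohenberg and Gray--Scott equations~\cite{BDL}. That theory includes neither a conserved mode nor parametric forcing.

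In this Letter we prove that the model of Ref.~\cite{Pradenas} exhibits slanted snaking, with stable odd and even states outside the hysteresis loop, and we derive quantitative laws for the resulting diagram. We first show that strong damping reduces the model to a gradient system. We then construct the localized states of that system, determine their stability, and transfer both results to the full, nonvariational equations. The one technical input about the uncoupled problem, that its fronts are pinned, is proved in the Appendix.

The model couples the complex amplitude $H(x,t)$ of the subharmonic wave to a real mode $B(x,t)$ representing the liquid volume. With $D=(1+\partial_x^2)^2$, so that $k_c=1$ as in Ref.~\cite{Pradenas}, it reads
\begin{align}
H_t&=(\mu+i\nu)H+i\zeta H_{xx}-(1+i\alpha)DH+\gamma\bar H-(1+i\beta)|H|^2H+(\delta+i\sigma)BH,\label{eq:H}\\
B_t&=B_{xx}-(|H|^2)_{xx}.\label{eq:B}
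\end{align}
We take $\gamma>0$ and a periodic domain of length $L$, with spatial average $\av B=0$. We fix arbitrary real $\alpha,\zeta,\sigma$, any $\delta>0$, and a coupling strength $d>0$. Setting $p=d/\delta$, $\beta_0=\sqrt{24/5}$ and $\nu_0=(16/3+p-d)/(2\beta_0)$, we write the other coefficients as
\begin{equation}
\mu=-\frac1{2\eps^2},\qquad \nu=\frac{\eta\nu_0}{\eps},\qquad \beta=\frac{\beta_0}{\eps\eta p},\qquad \gamma=-\mu+\eta^2(\nu_0^2+g).
\label{eq:par}
\end{equation}
Thus $(\eps,\eta,d,g)$ serve as coordinates for $(\mu,\nu,\beta,\gamma)$. Small $\eps$ means strong damping, $\eta$ sets the wave amplitude, and $g$ is the forcing measured from onset. We call a stationary state stable if all small perturbations in $H^2\times L^2$ with $\av B=0$ converge exponentially to a translate of it. Constants in $O(\eta)$ are independent of $L$ and $\eps$. Other constants, written $c$ and $C$, may depend on $\eta$ but not on $L$ unless we say so.

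\begin{theorem}
Fix $0<\kappa<1/4$. For each sufficiently small $\eta>0$ there are a nonconstant analytic $\pi$-periodic function $Z(\theta)=1+O(\eta)$ and a function $M(\rho)$, with $M=\frac12+O(\eta)$ and $M'=-\frac14+O(\eta)$ on the range of $Z$, such that the following holds for all $L\ge L_0(\eta)$ and $0<\eps\le\eps_0(\eta,L)$.

(i) Equations~(\ref{eq:H})--(\ref{eq:B}) have smooth branches of even ($j=0$) and odd ($j=1$) stationary states, parametrized by $\xi$ with $f\equiv2\xi/L\in[\kappa,1-\kappa]$. Each state is a train of $2\xi/\pi+O(1)$ half-wavelengths on a flat background. With $\theta=j\pi/2-\xi$, the forcing along the branches satisfies
\begin{align}
g_j(\xi)&=-Z(\theta)+d f M(Z(\theta))+O(1/L),\label{eq:g1}\\
g_j'(\xi)&=Z'(\theta)\,[1-d f M'(Z(\theta))]+O(1/L),\label{eq:g2}\\
g_{1-j}(\xi+\pi/2)-g_j(\xi)&=\pi d\,M(Z(\theta))/L+O(e^{-cL}).\label{eq:g3}
\end{align}

(ii) These states are stable where $Z'(\theta)\ge\kappa\max Z'$ and unstable where $Z'(\theta)\le\kappa\min Z'$.

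(iii) Let $k$ be the wave number in $(2\pi/L)\mathbb Z$ closest to $1$. The extended waves $H\simeq\eta\sqrt{pI}\cos kx$, $0<I\le2$, that bifurcate from the flat state lie on the branch
\begin{equation}
g=-(4-d/2)I+3I^2+O(\eta).\label{eq:ext}
\end{equation}
Put $g_{\rm fold}=-(8-d)^2/48$ if $d<8$ and $g_{\rm fold}=0$ otherwise. If $\delta\le1$ and $g<g_{\rm fold}-\kappa$, there is no nontrivial stationary state of any amplitude with period at most $4\pi$.
\end{theorem}

The theorem accounts for the main features reported in Ref.~\cite{Pradenas}. By Eq.~(\ref{eq:g1}) both branches follow the line
\begin{equation}
g=-1+df/2+O(\eta)\label{eq:slant}
\end{equation}
in the filling fraction $f$. Since $Z'$ takes both signs, Eq.~(\ref{eq:g2}) shows that each branch folds at least twice whenever $\xi$ increases by $\pi$. By Eq.~(\ref{eq:g3}) the stable segments alternate in parity, and each added half-wavelength shifts them to stronger forcing by $\pi d[1+O(\eta)]/(2L)$. Their widths are bounded below independently of $L$, and grow along the branch in proportion to $1+df/4+O(\eta)$. Consequently at least $cL$ stable localized states coexist at every $g$ with $2\kappa\le2(1+g)/d\le1-2\kappa$.

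For $d<8$ the extended wave is subcritical, and its hysteresis loop is $g_{\rm fold}<g<0$ to leading order. Comparison with Eq.~(\ref{eq:slant}) shows that, as $\kappa,\eta\to0$, the branches carry stable states below the loop exactly when
\begin{equation}
d>8-4\sqrt3,\qquad\text{and these have}\qquad f<\frac{16d-16-d^2}{24d}\le\frac13 .\label{eq:thr}
\end{equation}
The maximum is attained at $d=4$. For $d\ge8$ there is no loop at leading order, yet stable localized states exist below onset for $f<2/d$.

We begin the proof by identifying the limit $\eps\to0$. Put $H=\eta\sqrt p\,h$ with $h=u+i\eps v$, $B=\eta^2p\,b$ and $K=\zeta\partial_x^2-\alpha D$. Equations~(\ref{eq:H})--(\ref{eq:B}) become
\begin{equation}
\begin{aligned}
u_t&=-Du-\eps Kv+\eta^2(\nu_0^2+g-p|h|^2+db)u-\eta(\nu_0-\beta_0|h|^2)v-\eps\eta^2\sigma p\,bv,\\
\eps^2v_t&=-(1+\eps^2D)v+\eps Ku+\eta(\nu_0-\beta_0u^2)u+\eps\mathcal R,\\
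b_t&=(b-|h|^2)_{xx},
\end{aligned}\label{eq:uv}
\end{equation}
where $\mathcal R=\eta^2\sigma p\,bu-\eps\eta^2(\nu_0^2+g+p|h|^2-db)v-\eps\eta\beta_0uv^2$. At $\eps=0$ we have $v=\eta(\nu_0-\beta_0u^2)u$ and
\begin{equation}
u_t=-Du+\eta^2\big[g+\tfrac{16}3u^2-\tfrac{24}5u^4+d(b-u^2)\big]u,\qquad b_t=(b-u^2)_{xx}.\label{eq:red}
\end{equation}
This system is of the type studied in Refs.~\cite{CM00,Dawes2008}. As there, stationary states have $b=u^2-\av{u^2}$, so that the level is depressed outside the wave, and
\begin{equation}
Du+\eta^2F'(u)=0,\qquad F=\tfrac12\rho u^2-\tfrac43u^4+\tfrac45u^6,\qquad \rho=d\av{u^2}-g.\label{eq:ode}
\end{equation}
We treat $\rho$ as an independent parameter and recover $g$ at the end.

The differential equation in (\ref{eq:ode}) conserves $\cE=w^2/2-uw-u'w'-\eta^2F(u)$, where $w=u''+u$. Define $(\theta,I,a,s)$ by $u-iu'=\sqrt I e^{i\theta}$ and $w-iw'=\eta(a+is)\sqrt Ie^{i\theta}$, and abbreviate $W=a\cos\theta-s\sin\theta$. Then
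\begin{equation}
\begin{gathered}
\theta'=1-\eta W\cos\theta,\qquad I'=-2\eta IW\sin\theta,\qquad
s'=\eta\big[I^{-1/2}F'(u)\cos\theta+a^2\cos^2\theta-s^2\sin^2\theta\big],\\
a=\eta\big[W^2/2-F(u)/I\big]-\cE/(\eta I).
\end{gathered}\label{eq:polar}
\end{equation}
The last relation determines the small quantity $a$. With $\theta$ as the independent variable, each energy level near $\cE=0$ thus carries a planar system for $(I,s)$, which is $\pi$-periodic and reversible under $(\theta,s)\to(-\theta,-s)$. For $\cE=0$ this system is analytic, also at $I=0$, as long as $\eta R$ is small, where $R=1+|I|+|s|$. In that region $a=O(\eta R^2)$. One step of averaging, namely a $\pi$-periodic polynomial substitution $(I,s)=(Y,1-Y+N)+O(\eta R^2)$, gives in the variable $\tau=\eta\theta$
\begin{equation}
\frac{dY}{d\tau}=Y(1-Y+N)+O(\eta R^3),\qquad
\frac{dN}{d\tau}=\frac{\rho-1}2+(2Y-1)N-\frac{N^2}2+O(\eta R^3).\label{eq:avg}
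\end{equation}

Without the remainders, and for $\rho=1$, the saddles $(0,0)$ and $(1,0)$ are joined along $N=0$. To first order in $\rho-1$, the unstable manifold of the first is $N=(\rho-1)/[2(1-Y)]$ and the stable manifold of the second is $N=-(\rho-1)/(2Y)$. Under averaging~\cite{GH} the saddles continue to hyperbolic periodic orbits. The two manifolds continue to analytic graphs $N^-(\theta,Y;\rho)$ over $0\le Y\le2/3$ and $N^+(\theta,Y;\rho)$ over $1/3\le Y\le4/3$, with $O(\eta)$ changes in their values and their $(Y,\rho)$ derivatives. The first orbit lies in the invariant set $I=0$, so $N^-$ represents the unstable manifold of $u=0$. The second is a periodic wave $P$. For $\rho=1+O(\eta)$ we have $\partial_\rho(N^--N^+)=2+O(\eta)$ at $Y=1/2$. Hence
\begin{equation}
N^-(\theta,\tfrac12;\rho)=N^+(\theta,\tfrac12;\rho)\quad\Longleftrightarrow\quad\rho=Z(\theta)\label{eq:Z}
\end{equation}
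defines an analytic $\pi$-periodic function $Z=1+O(\eta)$. For $\rho=Z(\theta)$ there is a front $u_*(x)$ from $0$ to $P$ that crosses $Y=1/2$ at $x=0$ with phase $\theta$. The Appendix shows that $Z$ is not constant. We let $M(\rho)$ be the mean over $\theta$ of $u^2\,dx/d\theta$ on $P$. Up to $O(\eta)$ in $C^1$, $2M$ is the root near $1$ of $\rho-4I+3I^2=0$, which gives the stated values of $M$ and $M'$.

We now build localized states from these fronts, adapting the gluing method of Ref.~\cite{Beck} to a finite cell. Let $\Pi_0=\{u'=u'''=0\}$ and $\Pi_1=\{u=u''=0\}$. A solution on $[-T,\ell]$, with $T+\ell=L/2$ and both ends in $\Pi_j$, extends by reflection to an $L$-periodic state that is even ($j=0$) or odd ($j=1$) about $x=\ell$. For $I>0$ the plane $\Pi_j$ is the set $s=0$, $\theta\in j\pi/2+\pi\mathbb Z$. We require $Y=1/2$ at $x=0$, and let the phase increase from $\theta=j\pi/2-\xi$ at $x=0$ to $j\pi/2$ at $x=\ell$.

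We use the strong inclination lemma~\cite{Deng} in the following form. Suppose that a manifold passes through a hyperbolic equilibrium, or a hyperbolic fixed point of a period map, transversally to the stable manifold. Then its image after time $T$ approaches compact parts of the unstable manifold at a rate $e^{-cT}$, together with first derivatives in all variables and parameters. The orbits concerned stay uniformly that close to orbits on the unstable manifold.

On $[-T,0]$ we apply this to $\Pi_j$ at $u=0$. Transversality follows from reversibility, since a stable vector in $\Pi_j$ would also be unstable. The solutions that arrive at $Y=1/2$ therefore satisfy $\cE=O(e^{-cT})$ and $N=N^-+O(e^{-cT})$. On $[0,\ell]$ we apply it, backward in $\theta$, to the planar system at energy $\cE$. By reversibility the line $s=0$ at phase $j\pi/2$ passes through the periodic orbit, transversally to both of its invariant manifolds. At $x=0$ we obtain $N=N^++O(|\cE|+e^{-c\xi})$, and the length of this piece is $\ell=\xi[1+O(\eta)]+O(1)$. For $f\in[\kappa,1-\kappa]$ both $\xi$ and $T=L/2-\ell$ exceed $cL$, while the derivatives of $T$ are $O(L)$. The conditions for the two pieces to match are therefore
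\begin{equation}
\cE=O(e^{-cL}),\qquad (N^--N^+)(\theta,\tfrac12;\rho)=O(|\cE|+e^{-cL}),\label{eq:match}
\end{equation}
with the same control of first derivatives in $(\xi,\rho,\cE)$. Their Jacobian with respect to $(\rho,\cE)$ is invertible. They have a unique solution near $(Z(\theta),0)$, and $\rho=Z(\theta)+O(e^{-cL})$ in $C^1$. The resulting state is uniformly $O(e^{-cL})$-close to $u_*$ on $[-T,\ell]$.

The front converges exponentially at both ends, and the density $u^2dx/d\theta$ on $P$ is even and $\pi$-periodic. Hence $\int_{-T}^\ell u^2dx=\xi M(Z(\theta))+m_0(\theta)+O(e^{-cL})$, with a smooth $\pi$-periodic $m_0$ that does not depend on $j$. The definition of $\rho$ in Eq.~(\ref{eq:ode}) now gives
\begin{equation}
g_j(\xi)=-Z(\theta)+\frac{2d}L\big[\xi M(Z(\theta))+m_0(\theta)\big]+O(e^{-cL})\qquad\text{in }C^1,
\end{equation}
and Eqs.~(\ref{eq:g1})--(\ref{eq:g3}) follow for $\eps=0$. The invertibility of the Jacobian also shows that the stationary problem, linearized in $(u,\rho)$ within the parity class of $u$, has a one-dimensional kernel. The same holds in the equivalent variables $(u,g)$. This linearization has Fredholm index one, so it is onto, even at the folds.

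We turn to stability. Equations~(\ref{eq:red}) form a gradient flow in $L^2\times H^{-1}$, with suitable constant weights, for the free energy
\[
\int\Big\{\tfrac12(u''+u)^2+\eta^2\big[-\tfrac12gu^2-\tfrac43u^4+\tfrac45u^6+\tfrac14d(b-u^2)^2\big]\Big\}dx .
\]
Their linearization is self-adjoint. Its quadratic form on perturbations $(\phi,\psi)$ of $(u,b)$, with $\av\psi=0$, is minus
\begin{equation}
Q[\phi]+\frac{\eta^2d}2\int(\psi-2u\phi)^2dx,\qquad Q[\phi]=\int\big[(\phi''+\phi)^2+\eta^2F''(u)\phi^2\big]dx.\label{eq:Q}
\end{equation}
If $Q\ge0$ with kernel spanned by $u'$, then all eigenvalues are negative except for a simple zero due to translation. Conversely, minimizing over $\psi$ shows that there is a positive eigenvalue if $Q[\phi]+2\eta^2dL^{-1}(\int u\phi)^2<0$ for some $\phi$. The form $Q$ splits into even and odd parts. We may thus work on $[-T,\ell]$, with either $\phi'=0$ or $\phi=0$ at both ends. Replacing $u$ by $u_*$ changes $Q$ by $O(e^{-cL})\|\phi\|^2$, where $\|\cdot\|$ is the $L^2$ norm.

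To estimate $Q$ we complete the square, as in the classical field theory of the calculus of variations. The manifolds $N^\pm$ are Lagrangian, being invariant surfaces in an energy level, and are graphs over the plane $(u,y)=(u,u')$. They therefore have generating functions $S^\pm$, with $w=S_y$ and $w'=-S_u$, which satisfy
\begin{equation}
yS_u-uS_y+\tfrac12S_y^2=\eta^2F(u),\qquad \partial_IS=\eta s/2 .\label{eq:HJ}
\end{equation}
The function $S^-$ is analytic at the origin, because the unstable eigenspace is a graph over this plane. Along any curve $u(x)$, Eq.~(\ref{eq:HJ}) gives $w^2/2+\eta^2F-dS/dx=(w-S_y)^2/2$. Let $\sS(x)$ be the Hessian, along $u_*$, of $S^-$ for $x<0$ and of $S^+$ for $x>0$. With $\Phi=(\phi,\phi')$ and $\sS[\Phi]=\Phi\cdot\sS\Phi$, the second variation of this identity is
\begin{equation}
(\phi''+\phi)^2+\eta^2F''(u_*)\phi^2=e^2+(\sS[\Phi])',\qquad \Phi'=\mathsf G\Phi+(0,e).\label{eq:square}
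\end{equation}
Here $e=\phi''+\phi-S_{uy}\phi-S_{yy}\phi'$, and $\mathsf G$ is the linearization of the planar flow $u'=y$, $y'=S_y-u$.

The vector $X=(u_*',u_*'')$ solves $X'=\mathsf GX$. For $x\ge0$ we write $\Phi=\Phi_\parallel X+\Phi_\perp X^\perp$. Both manifolds contain the front, so the jump $\sS(0-)-\sS(0+)$ annihilates $X$, and
\begin{equation}
Q=\|e\|^2+J\,\Phi_\perp(0)^2+\sS[\Phi(\ell)]-\sS[\Phi(-T)]+O(e^{-cL})\|\phi\|^2\label{eq:Qsplit}
\end{equation}
for some $J(\theta)$. We claim that $J$ has the sign of $Z'$. By Eq.~(\ref{eq:HJ}) it has the sign of $\partial_I(s^--s^+)$, where $s^\pm$ is the value of $s$ on $N^\pm$. The averaging substitution is close to the identity, so this is the sign of $\partial_Y(N^--N^+)$. The difference $N^--N^+$ vanishes along the front, on which $dY/d\theta>0$ at $x=0$, so its $Y$ and $\theta$ derivatives have opposite signs. Finally Eq.~(\ref{eq:Z}) gives $\partial_\theta(N^--N^+)=-[2+O(\eta)]Z'$, which proves the claim.

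Suppose first that $J\le-c$. Choose the continuous solution of $\Phi'=\mathsf G\Phi$ with $\Phi_\perp(0)=1$ that decays as $x\to+\infty$. It also decays as $x\to-\infty$, as all solutions do. After a cutoff near the ends it gives $Q\le J/2$ and $\int u\phi=O(1)$. The state is therefore unstable for large $L$.

Suppose next that $J\ge c$. Put $\cN=\|e\|+|\Phi_\perp(0)|$ and assume for the moment that $|\Phi_\parallel(\ell)|\le|\Phi_\perp(\ell)|$. The planar flow contracts toward $P$ for $x>0$, and toward the origin in backward time for $x<0$. Variation of constants in Eq.~(\ref{eq:square}) yields
\begin{equation}
\begin{gathered}
\|\Phi_\perp\|_{L^2(0,\ell)}+\sup|\Phi_\perp|\le C\cN,\qquad |\Phi_\parallel'|\le C(|\Phi_\perp|+|e|),\\
|\Phi(x)|\le Ce^{cx}|\Phi(0)|+C\int_x^0e^{-c(x'-x)}|e(x')|\,dx'\quad(x<0).
\end{gathered}
\end{equation}
It follows that $|\Phi(0)|\le C\sqrt L\,\cN$ and $\|\phi\|_{H^2}\le CL\cN$. We can also choose $x_1\in[\ell/2,\ell]$ and $x_2\in[-T,-T/2]$ such that $\Phi_\perp(x_1)^2+|\Phi(x_2)|^2\le C\cN^2/L$.

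It remains to control the boundary terms in Eq.~(\ref{eq:Qsplit}). On $[x_1,\ell]$ and $[-T,x_2]$ we may replace the front by its limits $P$ and $0$, with errors $O(e^{-cL})\cN^2$. The mirror images $\tilde S(u,y)=-S^\pm(u,-y)$ also solve the first equation in (\ref{eq:HJ}), and their graphs contain these limits. Identity~(\ref{eq:square}) therefore holds for $\tilde S$ as well. Subtracting the two versions, we find that $\Delta=\tilde\sS-\sS$ obeys $(\Delta[\Phi])'\le e^2$. At either end $\Phi$ lies on a coordinate axis, so that reflection symmetry, together with $u\to-u$, gives $\Delta[\Phi]=-2\sS[\Phi]$. Moreover $\Delta X=0$ on $P$. Integration over the two intervals gives
\[
-2\sS[\Phi(\ell)]\le\int_{x_1}^\ell e^2dx+\frac{C\cN^2}L,\qquad
2\sS[\Phi(-T)]\le\int_{-T}^{x_2}e^2dx+\frac{C\cN^2}L .
\]
Hence $Q\ge\frac12\|e\|^2+J\Phi_\perp(0)^2-C\cN^2/L\ge c\cN^2$.

If $\phi$ has the parity of $u$, then $\Phi(\ell)$ is perpendicular to $X(\ell)$ up to an exponentially small angle. Our assumption then holds automatically, and $Q$ is positive definite. In the opposite parity class $Q$ is positive definite on the hyperplane $\Phi_\parallel(\ell)=0$, and so has at most one nonpositive eigenvalue. That eigenvalue is the zero belonging to $u'$. This establishes the spectral form of statement (ii) for $\eps=0$.

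We now fix $L$, allow constants to depend on it, and return to $\eps>0$. The limit is singular, since $\eps$ multiplies fourth derivatives. We therefore add $2u$ to both sides of the first equation in (\ref{eq:uv}) and invert the constant-coefficient part. For growth rate $\lambda$ and wave number $k$ its symbol is
\[
\mathsf M=\begin{pmatrix}\lambda+2+D_k&\eps K_k\\-\eps K_k&1+\eps^2(\lambda+D_k)\end{pmatrix},\qquad D_k=(1-k^2)^2,\quad K_k=-\zeta k^2-\alpha D_k .
\]
On bounded subsets of ${\rm Re}\,\lambda\ge-1$ and for small $\eps$ we have $|\det\mathsf M|\ge c(1+D_k)(1+\eps^2D_k)$. This follows from the real part when $D_k$ is large, and by continuity otherwise. The $(1,1)$, $(1,2)$ and $(2,1)$ entries of $\mathsf M^{-1}-{\rm diag}((\lambda+2+D_k)^{-1},1)$ are thus $O(\eps/(1+\eps^2D_k))$, and have norm $O(\eps^{1/2})$ from $H^1$ to $H^2$. The $(2,2)$ entry is $O(\eps^2(1+D_k)/(1+\eps^2D_k))$. It is bounded on $H^1$ and has norm $O(\eps^{1/2})$ from $H^2$ to $H^1$.

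Take $(u,v)\in H^2\times H^1$ and $b=|h|^2-\av{|h|^2}$. The remaining terms of the first equation lie in $H^1$. Those of the second consist of a term in $H^2$ and of $\eps\mathcal R\in H^1$. The stationary problem thus becomes a fixed-point equation for a polynomial map, which differs from its $\eps=0$ form by $O(\eps^{1/2})$ in $C^2$ on bounded sets. Our branches are compact and the linearization is onto along them, so they persist as $C^1$-close curves. Choosing $\eps_0$ so that the change is less than $e^{-L}$ proves (i).

Let $(\phi,\chi,\psi)$ be an eigenfunction of the linearization of (\ref{eq:uv}), and put
\[
n_0=\|\phi\|^2+\eps^2\|\chi\|^2+\|\psi\|_{H^{-1}}^2,\qquad n_1=\|\phi''+\phi\|^2+\eps^2\|\chi''+\chi\|^2+\|\chi\|^2+\|\psi\|^2 .
\]
Multiply the first two equations by $\phi$ and $\chi$ in $L^2$, multiply the third by $\psi$ in $H^{-1}$, and add. The terms in $K$ are purely imaginary and $O(n_0+n_1)$. Every other coupling contains either $\phi$ or a factor $\eps$. Hence $n_0\,{\rm Re}\,\lambda\le-n_1/2+Cn_0$ and $n_0|{\rm Im}\,\lambda|\le C(n_0+n_1)$, so the eigenvalues with ${\rm Re}\,\lambda\ge-1$ lie in a bounded set independent of $\eps$.

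For ${\rm Re}\,\lambda>-\frac12(2\pi/L)^2$ we eliminate $\psi=\partial_x^2(\partial_x^2-\lambda)^{-1}(2u\phi+2\eps^2v\chi)$ and apply $\mathsf M^{-1}$. This yields an analytic Fredholm family in $\lambda$ that converges in norm as $\eps\to0$, uniformly on bounded sets. By the operator form of Rouch\'e's theorem~\cite{GS}, eigenvalues converge with their multiplicities. On the unstable segments a positive eigenvalue therefore continues to one with positive real part. On the stable segments there is one simple eigenvalue near zero, and all others stay in the open left half-plane. Translation invariance keeps the simple eigenvalue at zero. Equations~(\ref{eq:H})--(\ref{eq:B}) are semilinear parabolic in $H^2\times L^2$, so the principle of linearized stability for a curve of equilibria~\cite{Henry} proves (ii).

Finally we consider the extended waves. Lyapunov--Schmidt reduction of Eq.~(\ref{eq:ode}) onto $\sqrt I\cos kx$ gives $\eta^{-2}(1-k^2)^2+\rho-4I+3I^2=O(\eta^2)$, with $\rho=dI/2-g+O(\eta^2)$. Since $|k-1|\le\pi/L$, this is Eq.~(\ref{eq:ext}) for large $L$. After division by the amplitude the branch persists for small $\eps$ as above.

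Now let $\delta\le1$, so that $p\ge d$, and consider a nontrivial stationary state with $g\le0$ and period at most $4\pi$. Passing to a multiple, we may take the period in $[2\pi,4\pi]$. With $m=\av{|h|^2}$, the real part of the product of Eq.~(\ref{eq:H}) with $\bar H$ gives
\begin{equation}
\eps^2(\gamma-\mu)\av{v^2}+\av{|h''+h|^2}+\eta^2(p-d)\av{|h|^4}+\eta^2dm^2=\eta^2(\nu_0^2+g)m .\label{eq:bal}
\end{equation}
Here $\eps^2(\gamma-\mu)\ge1/2$. Thus $g$ and $m$ are bounded, $h/\sqrt m$ is bounded in $H^2$, and $v/\sqrt m$ is bounded in $L^2$. Any sequence of such states with $\eps\to0$ has a subsequence along which $g$ and $m$ converge and $h/\sqrt m$ converges uniformly to a real $\hat u$ with $\av{\hat u^2}=1$. By Eq.~(\ref{eq:uv}), $v/\sqrt m$ converges weakly to $\eta(\nu_0-\beta_0m\hat u^2)\hat u$. Lower semicontinuity in Eq.~(\ref{eq:bal}) then gives
\[
g\ge dm-\tfrac{16}3m\av{\hat u^4}+\tfrac{24}5m^2\av{\hat u^6},\qquad \av{(\hat u''+\hat u)^2}\le\eta^2\nu_0^2 .
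\]
The second inequality places $\hat u$ within $O(\eta)$ of a single cosine of amplitude $\sqrt2$. The first becomes $g\ge(d-8)m+12m^2-O(\eta)\ge g_{\rm fold}-O(\eta)$. This proves (iii) and completes the proof of the theorem.

The computations of Ref.~\cite{Pradenas} indicated that volume conservation can slant the snake and carry it beyond the hysteresis loop. We have shown that this does happen in the model, that the states involved are stable, and that leaving the loop requires the finite coupling given by Eq.~(\ref{eq:thr}). The result is asymptotic. We have not estimated $L_0$ or $\eps_0$, and the theorem does not cover the moderate parameter values used in Ref.~\cite{Pradenas}, the smooth snaking found there, or the ends of the branches. In the experiment, states with up to 14 of 20 peaks survive below the fold. The bound $f\le1/3$ therefore indicates that a quantitative description of that experiment must go beyond the present limit.

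\section*{Appendix: The fronts are pinned}

Equation~(\ref{eq:ode}) at fixed $\rho$ is the cubic--quintic Swift--Hohenberg equation. Formal exponential asymptotics predicts that its fronts are pinned, with a width proportional to a numerically computed constant~\cite{Kozyreff,Dean}. We need only the qualitative statement below, and include a proof to make the argument complete. The use of a limiting Hamilton--Jacobi equation, and of a Borel transform to show that a splitting does not vanish, is borrowed from work on separatrix splitting~\cite{OSS,GelfreichSauzin}.

\begin{lemma}
For all sufficiently small $\eta$ the function $Z$ is not constant.
\end{lemma}

Suppose that $Z$ is constant along a sequence $\eta\to0$, and set $\rho=Z=1+O(\eta)$. All constants below are independent of $\eta$. We show that a rescaling of $S^-$ then tends to a convergent power series solution of a parameter-free equation, and that no such solution exists.

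The graphs $N^\pm$ share every orbit through $Y=1/2$, and so coincide nearby. Under the logistic flow $dY/d\tau=Y(1-Y)$, every complex $Y\notin[1,\infty)$ tends to $0$ in backward time, and every $Y\notin(-\infty,0]$ tends to $1$ in forward time. Transport over a bounded interval of $\tau$ thus extends $N^-$ and $N^+$ holomorphically to compact parts of these two slit planes, where they are $O(\eta)$. The slit planes cover $\mathbb C$ and have connected intersection. We obtain a single invariant graph $N(\theta,Y)=O(\eta)$, holomorphic in $|Y|\le200$ for each real $\theta$.

We next extend this graph to $|Y|\le c/\eta$. In the variables $t=1/Y$ and $\Xi=NY^2$, Eq.~(\ref{eq:avg}) reads
\begin{equation}
\frac{dt}{d\tau}=1-t-t^3\Xi+O(\eta|t|^{-1}),\qquad \frac{d\Xi}{d\tau}=\Xi+\tfrac32t^2\Xi^2+O(\eta|t|^{-5})\label{eq:tXi}
\end{equation}
for $C\eta\le|t|\le1$ and $|t^3\Xi|\le1$. Fix $\theta_0$ and write $\theta=\theta_0+\tau/\eta$. Let $\Lambda\eta\le|t_0|\le1/40$ and $|\arg(-t_0)|\le2\pi/3$. We solve Eq.~(\ref{eq:tXi}) on $-1/40\le\tau\le0$, with $t(0)=t_0$ and with the point at $\tau=-1/40$ on the known graph. Put $\omega=|t_0|+|\tau|$ and consider the ball of continuous functions
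\[
|t-t_0-\tau|\le\omega/4,\qquad |\Xi|\le C_1\eta\,\omega^{-4}.
\]
In this ball $\omega/4\le|t|\le5\omega/4\le1/16$. In particular $|Y|\le160$ at $\tau=-1/40$, so the value prescribed there for $\Xi$ is $O(\eta)$. Integrating the first equation from $\tau=0$ and the second from $\tau=-1/40$ defines a holomorphic map, whose image obeys
\[
|t-t_0-\tau|\le|\tau|\big[\tfrac1{16}+C(1+C_1)/\Lambda\big],\qquad |\Xi|\le C(1+C_1^2/\Lambda)\,\eta\,\omega^{-4}.
\]
If we choose first $C_1$ and then $\Lambda$ large, the ball is mapped into the concentric ball of half the radius. By the Earle--Hamilton theorem~\cite{EH} there is a unique fixed point, and it depends holomorphically on $t_0$. We set $N(\theta_0,1/t_0)=t_0^2\,\Xi(0)$. For $|t_0|\ge1/45$ the solution remains in $|Y|<200$, so this agrees with the known graph. The same construction on $0\le\tau\le1/40$ covers $|\arg t_0|\le2\pi/3$. The two extensions agree on their overlaps by the identity theorem.

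Thus $|N|\le C\eta(1+|Y|^2)$ on a full disc of radius $c/\eta$. Undoing the averaging substitution by Rouch\'e's theorem, we find that $s=1-I+O(\eta(1+|I|^2))$ is holomorphic in $|I|\le c/\eta$. Normalize $S^-(0)=0$ and put $\Sigma_\eta(U,V)=\eta S^-(\eta^{-1/2}U,\eta^{-1/2}V)$. On each real ray $(U,V)=r(\cos\theta,-\sin\theta)$, Eq.~(\ref{eq:HJ}) shows that $\Sigma_\eta$ is holomorphic in a fixed disc $|r|\le r_0$, with
\[
\Sigma_\eta=\eta r^2/2-r^4/4+O(\eta^2|r|^2+|r|^6).
\]
The Taylor term of degree $n$ of $\Sigma_\eta$ is therefore at most $Cr_0^{-n}$ on the real unit circle. So are its coefficients in powers of $U\pm iV$, which are Fourier coefficients. The $\Sigma_\eta$ are thus uniformly bounded on a fixed neighborhood of $0\in\mathbb C^2$. A subsequence converges to an even holomorphic function $\Sigma$ with leading term $-(U^2+V^2)^2/4$ that satisfies $V\Sigma_U-U\Sigma_V+\Sigma_V^2/2=\frac45U^6$.

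Substituting $U=e^{i\pi/4}(\cA+\cB)$ and $V=ie^{i\pi/4}(\cA-\cB)$ gives
\begin{equation}
\cA\Sigma_\cA-\cB\Sigma_\cB+\tfrac18(\Sigma_\cA-\Sigma_\cB)^2=-\tfrac45(\cA+\cB)^6,\qquad \Sigma=4\cA^2\cB^2+\cdots.\label{eq:inner}
\end{equation}
This equation determines the coefficient of $\cA^k\cB^l$, $k\ne l$, at degree $k+l$. It determines that of $(\cA\cB)^n$, $n\ge3$, from the term $(\cA\cB)^{n+1}$, in which it appears with the factor $-4n$. All coefficients are therefore real. Let $E=(\Sigma_\cB-\Sigma_\cA)/4=2\cA\cB(\cA-\cB)+\cdots$, an odd convergent series, and put $\cU=\cA+\cB$. Differentiation of Eq.~(\ref{eq:inner}) shows that, for any derivation $\partial$,
\begin{equation}
\partial\cA=\cA-E,\quad\partial\cB=-\cB+E\qquad\Longrightarrow\qquad(\partial^2-1)^2\,\cU=\tfrac{24}5\,\cU^5 .\label{eq:impl}
\end{equation}

We now solve the equations on the left in the Borel plane. Consider sequences $(\cA_k(q))_{k\in\mathbb Z}$ that are continuous in $0<q<2$ with values in $\ell^1$ and are $O(q^{-1/2})$ at $q=0$. We multiply them by convolution in $k$ and by $\int_0^q$-convolution in $q$. On compact subsets of $[0,2)$ an $n$-fold product is bounded by $C^nq^{n/2-1}/\Gamma(n/2)$, so convergent series can be evaluated term by term. Multiplication by $k-q$ is a derivation. With only odd $k$ present, the equations are
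\begin{equation}
(k-1-q)\cA_k=-E_k,\qquad(k+1-q)\cB_k=E_k .\label{eq:borel}
\end{equation}

Let $A_*=1/(2\sqrt{\pi q})$, so that $A_**A_*=1/4$ and $A_**A_**A_*=qA_*/2$. Write $\cA_1=A_*+x_1$ and $\cB_{-1}=A_*+x_2$, and denote all other components by $z$. We work on $(0,q_0]$, in the unit ball of the norm $\sup|x|+\sup q^{-1/4}\|z\|_{\ell^1}$. Equations~(\ref{eq:borel}) give $z=O(q^{1/2})$ and, for $x_\pm=x_1\pm x_2$,
\[
q\,x_\pm-(1\pm\tfrac12)\int_0^qx_\pm\,dq'=h_\pm=O(q^{5/4}),
\]
with Lipschitz constants of the same orders. We invert the left sides by
\[
\int_0^qx_-\,dq'=q^{1/2}\int_0^qh_-\,q'^{-3/2}dq',\qquad \int_0^qx_+\,dq'=-q^{3/2}\int_q^{q_0}h_+\,q'^{-5/2}dq',
\]
which gives $\sup|x_\pm|\le4\sup|h_\pm/q|$. For small $q_0$ the resulting map is a contraction and yields a real solution. On each further interval of length $q_0$, Eqs.~(\ref{eq:borel}) are linear Volterra equations for the new part of the solution, whose multipliers do not vanish before $q=2$. The solution therefore extends to $0<q<2$. By Eq.~(\ref{eq:impl}) it satisfies
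\begin{equation}
[1-(k-q)^2]^2\,\cU_k=\tfrac{24}5(\cU^5)_k,\qquad \cA_k=\tfrac12(1+k-q)\,\cU_k,\qquad \cB_k=\tfrac12(1-k+q)\,\cU_k .\label{eq:pos}
\end{equation}

The multiplier in the first of these equations is a square, and this forces positivity. Both $\cU_1$ and $\cU_{-1}$ are positive near $q=0$. As long as they remain nonnegative, the sum $n_-(q)$ of the negative parts of the other $\cU_k$ obeys $n_-\le C\int_0^qn_-$, and so vanishes. At a first zero of $\cU_{\pm1}$ the right side of Eq.~(\ref{eq:pos}) would then be positive, which is impossible. Hence every $\cU_k$ is nonnegative on $(0,2)$, and $\cU_{\pm1}>0$. It follows that $(\cU^5)_3\ge\cU_1^{*4}*\cU_{-1}\ge c$ near $q=2$, and therefore
\begin{equation}
\cA_3\ge c\,(2-q)^{-2},\qquad \cB_1\ge0,\qquad E_3=-(2-q)\cA_3<0 .\label{eq:neg}
\end{equation}

We finish by showing that $E_3$ is in fact positive near $q=2$. Let $\Theta(q)=\int_{3/2}^q(\|\cA\|_{\ell^1}+\|\cB\|_{\ell^1})dq'$, which increases to infinity as $q\to2$. In any convolution at most one factor has argument above $3/2$. Hence $E$ is a bounded term plus the convolution of the derivatives $E_\cA$ and $E_\cB$ with the parts of $\cA$ and $\cB$ in $q>3/2$. In particular $\|E\|_{\ell^1}=O(1+\Theta)$. Up to $O(q^{1/2})$ in $\ell^1$, the only nonzero components of these derivatives are
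\[
(E_\cA)_0=1,\qquad(E_\cA)_{-2}=-\tfrac12,\qquad(E_\cB)_2=\tfrac12,\qquad(E_\cB)_0=-1 .
\]
Since $\int_{3/2}^q(q-q')^{1/2}d\Theta(q')=o(\Theta)$ as $q\to2$, we obtain
\[
E_3=\int_{3/2}^q\big(\cA_3-\tfrac12\cA_5+\tfrac12\cB_1-\cB_3\big)dq'+o(\Theta).
\]
By Eq.~(\ref{eq:borel}), all components other than $\cA_3$ and $\cB_1$ are together $O(1+\Theta)$ near $q=2$, so their integrals are $o(\Theta)$. Thus $\Theta=\int_{3/2}^q(\cA_3+\cB_1)dq'+o(\Theta)$, and $E_3\ge[\frac12-o(1)]\Theta>0$. This contradicts Eq.~(\ref{eq:neg}) and proves the lemma.

\begin{thebibliography}{99}

\bibitem{Knobloch2015} E. Knobloch, Annu. Rev. Condens. Matter Phys. {\bf 6}, 325 (2015).

\bibitem{Burke2007} J. Burke and E. Knobloch, Chaos {\bf 17}, 037102 (2007).

\bibitem{Beck} M. Beck, J. Knobloch, D. J. B. Lloyd, B. Sandstede, and T. Wagenknecht, SIAM J. Math. Anal. {\bf 41}, 936 (2009).

\bibitem{CM00} P. C. Matthews and S. M. Cox, Nonlinearity {\bf 13}, 1293 (2000).

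\bibitem{Firth} W. J. Firth, L. Columbo, and A. J. Scroggie, Phys. Rev. Lett. {\bf 99}, 104503 (2007).

\bibitem{Dawes2008} J. H. P. Dawes, SIAM J. Appl. Dyn. Syst. {\bf 7}, 186 (2008).

\bibitem{Dawes2010} J. H. P. Dawes and S. Lilley, SIAM J. Appl. Dyn. Syst. {\bf 9}, 238 (2010).

\bibitem{Thiele} U. Thiele, A. J. Archer, M. J. Robbins, H. Gomez, and E. Knobloch, Phys. Rev. E {\bf 87}, 042915 (2013).

\bibitem{Pradenas} B. Pradenas, I. Araya, M. G. Clerc, C. Falc\'on, P. Gandhi, and E. Knobloch, \emph{Slanted snaking of localized Faraday waves}, arXiv:1609.00703.

\bibitem{NWW} J. Norbury, J. Wei, and M. Winter, Nonlinearity {\bf 15}, 2077 (2002).

\bibitem{Makrides} E. Makrides and B. Sandstede, J. Differential Equations {\bf 266}, 1073 (2019).

\bibitem{Sandstede} B. Sandstede, \emph{Branches of localized patterned states}, arXiv:2507.12277.

\bibitem{BDL} J. B. van den Berg, G. W. Duchesne, and J.-P. Lessard, \emph{From heteroclinic loops to homoclinic snaking in reversible systems: rigorous forcing through computer-assisted proofs}, arXiv:2507.16798.

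\bibitem{GH} J. Guckenheimer and P. Holmes, {\it Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields} (Springer, New York, 1983), Chap.~4.

\bibitem{Deng} B. Deng, J. Differential Equations {\bf 79}, 189 (1989).

\bibitem{GS} I. C. Gohberg and E. I. Sigal, Math. USSR-Sb. {\bf 13}, 603 (1971).

\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981), Sec.~5.1.

\bibitem{Kozyreff} G. Kozyreff and S. J. Chapman, Phys. Rev. Lett. {\bf 97}, 044502 (2006).

\bibitem{Dean} A. D. Dean, P. C. Matthews, S. M. Cox, and J. R. King, Nonlinearity {\bf 24}, 3323 (2011).

\bibitem{OSS} C. Oliv\'e, D. Sauzin, and T. M. Seara, Ann. Inst. Fourier {\bf 53}, 1185 (2003).

\bibitem{GelfreichSauzin} V. Gelfreich and D. Sauzin, Ann. Inst. Fourier {\bf 51}, 513 (2001).

\bibitem{EH} C. J. Earle and R. S. Hamilton, Proc. Sympos. Pure Math. {\bf 16}, 61 (1970).

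\end{thebibliography}
\end{document}
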